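\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bU}{\mathbf U}
\newcommand{\bm}{\mathbf m}
\newcommand{\bff}{\mathbf f}
\newcommand{\bS}{\mathbf S}
\newcommand{\bk}{\mathbf k}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dxt}{\,\mathrm dx\,\mathrm dt}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Compressible fluids with a weakly singular hard-sphere pressure}
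\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the barotropic Navier--Stokes system in two and three dimensions for a fluid whose pressure $p$ blows up at the maximal density $\varrho=1$. Global weak solutions for large data have been available for $p\sim(1-\varrho)^{-\beta}$ with $\beta>\frac52$. We construct them whenever $\sqrt p$ is not integrable near $1$. This includes all $\beta\geq2$, and hence the classical equations of state for hard discs. For weaker singularities with unbounded internal energy, such as the van der Waals law, we obtain solutions whose pressure may contain a singular measure on the jammed set. In both cases we prove weak-strong uniqueness. The proof carries over to the jammed set the argument by which Breit and Schwarzacher prevent the pressure from concentrating at a moving shell.
\end{abstract}

\subjclass[2020]{35Q30, 76N10, 35D30}
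\keywords{Compressible fluids, Navier--Stokes equations, weak solution, hard-sphere pressure, van der Waals gas, weak-strong uniqueness}

\maketitle

\section{Introduction}

Molecules have a size, so a real fluid cannot be compressed indefinitely. Equations of state for dense gases express this by a pressure which becomes infinite at a finite density. Similar laws are used to describe congestion in crowds and suspensions. In this work we consider a viscous fluid with such a pressure in a bounded container. We prove that weak solutions exist for all times and all data of finite energy, under a condition on the singularity which is the same in two and three dimensions. The main point is to show that the pressure does not concentrate where the fluid is almost jammed.

\subsection{Motivation \& state of art}
For pressures of polynomial growth, global weak solutions were constructed by Lions \cite{Li} and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. Non-monotone laws were added in \cite{Fe1,BJ}. In these works the internal energy is comparable with the pressure.

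This comparison is lost if $p(\varrho)\sim(1-\varrho)^{-\beta}$ as $\varrho\to1$. The internal energy then behaves like $(1-\varrho)^{1-\beta}$, and the theory depends on the size of $\beta$. Weak solutions were obtained for $\beta>3$ by Feireisl and Zhang \cite{FZ} and by Perrin and Zatorska \cite{PZ}. Feireisl, Lu and M\'alek \cite{FLM} lowered the threshold to $\beta>\frac52$. The extensions to inflow-outflow problems \cite{CNY} and to exterior domains \cite{NNR} rest on estimates of the same type; see also \cite{CO} for a recent use of the model in homogenization. Weak-strong uniqueness was proved in \cite{FLN}, again for strong singularities only.

The range $\beta>\frac52$ contains the Carnahan--Starling law \cite{CS}, for which $\beta=3$. It misses several other standard equations of state. Up to a positive factor, these are
\begin{equation}\label{eq:examples}
\frac{\varrho}{(1-\varrho)^2},\qquad
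\frac{\varrho\,(1+\varrho^2/8)}{(1-\varrho)^2},\qquad
\frac{\varrho\,(1+2\varrho+3\varrho^2)}{(1-\varrho)^2},\qquad
\frac{\varrho}{1-\varrho}-\alpha\varrho^2 .
\end{equation}
The first two are the scaled particle law \cite{HFL} and Henderson's law \cite{He} for hard discs. The third is the Percus--Yevick virial law for hard spheres \cite{We}. The last one is the law of van der Waals.

To the best of our knowledge, no large-data existence result in more than one dimension covers any of these laws for the Navier--Stokes system with constant viscosities. Weak singularities have been treated in \cite{BNP} for a model without inertia and with a singular bulk viscosity. For the limit model in which the singular law is replaced by the constraint $\varrho\leq1$, Lions and Masmoudi \cite{LM} found solutions whose pressure is a measure.

We prove the existence of weak solutions for the first three laws in \eqref{eq:examples}. For the fourth we prove existence in a slightly larger class, which still has the weak-strong uniqueness property.

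\subsection{The model}
Let $d\in\{2,3\}$ and let $\Omega\subset\R^d$ be a bounded domain of class $C^3$. Let $I=(0,T)$ with $T>0$ arbitrary, and set $Q=I\times\Omega$. The density $\varrho$ and the velocity $\bu$ obey
\begin{align}
\partial_t\varrho+\Div(\varrho\bu)&=0&&\text{in }Q,\label{eq:1}\\
\partial_t(\varrho\bu)+\Div(\varrho\bu\otimes\bu)&=\Div\bS(\nabla\bu)-\nabla p(\varrho)+\varrho\bff&&\text{in }Q,\label{eq:2}\\
\bu&=0&&\text{on }I\times\partial\Omega,\label{eq:3}\\
\varrho(0)=\varrho_0,\quad(\varrho\bu)(0)&=\varrho_0\bu_0&&\text{in }\Omega.\label{eq:4}
\end{align}
The viscous stress is
\[
\bS(\nabla\bu)=\mu(\nabla\bu+\nabla\bu^T)+\lambda\Div\bu\,\mathbb I,\qquad\mu>0,\quad\lambda+\tfrac2d\mu\geq0 .
\]
Throughout the paper the pressure satisfies, for some $a\geq0$,
\begin{equation}\label{P1}
p\in C^1([0,1)),\qquad p(0)=0,\qquad p'\geq-a,\qquad\int_0^1p(z)\dd z=\infty.\tag{P1}
\end{equation}
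In particular $p+a\geq0$, and $p(z)\to\infty$ as $z\to1$. The potential
\[
H(z)=z\int_{1/2}^z\frac{p(y)}{y^2}\dd y
\]
is continuous on $[0,1)$ and also tends to infinity as $z\to1$. Our condition on the strength of the singularity is
\begin{equation}\label{P2}
\int_0^1\sqrt{p(z)+a}\dd z=\infty.\tag{P2}
\end{equation}
For $p\sim(1-z)^{-\beta}$ the integral in \eqref{P1} diverges if $\beta\geq1$, and the one in \eqref{P2} diverges if $\beta\geq2$. The data are measurable functions with
\begin{equation}\label{eq:data}
0\leq\varrho_0<1,\qquad\varrho_0|\bu_0|^2,\ H(\varrho_0)\in L^1(\Omega),\qquad\bff\in L^\infty(Q).
\end{equation}
Our main result reads as follows. The notions of solution are given in Definition \ref{def:sol}.

\begin{theorem}\label{thm:main}
Assume \eqref{P1} and \eqref{eq:data}.
\begin{enumerate}[label={\rm(\alph*)}]
\item If \eqref{P2} holds, then \eqref{eq:1}--\eqref{eq:4} has a weak solution on $I$. It satisfies the energy inequality, $\varrho<1$ a.e. and $p(\varrho)\in L^1(Q)$.
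\item Without \eqref{P2} there is a generalized solution on $I$. Its pressure is $p(\varrho)+\Pi$, where $\Pi\geq0$ is a singular measure with $(1-\varrho)\Pi=0$.
\item Let in addition $p\in C^2((0,1))$. If there is a classical solution whose density takes its values in a compact subset of $(0,1)$, then every generalized solution with the same data equals it, and $\Pi=0$.
\end{enumerate}
\end{theorem}

The full statements are Theorems \ref{thm:ex} and \ref{thm:ws}.

\subsection{Mathematical significance \& novelties}
For a sequence of approximate solutions the pressure is bounded only in $L^1(Q)$. The usual remedy is to test \eqref{eq:2} with $\cB[b(\varrho)]$, where $\cB$ is an inverse of the divergence and $b$ is unbounded near $1$. The time derivative of this function produces the term
\begin{equation}\label{eq:bad}
\int_Q\Phi\,\varrho\,b'(\varrho)\Div\bu\dxt,\qquad\Phi=\cB^*(\varrho\bu).
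\end{equation}
In three dimensions the energy controls $\Phi$ in $L^{10}(Q)$ and $\Div\bu$ in $L^2(Q)$. H\"older's inequality therefore asks for $b'(\varrho)\in L^{5/2}(Q)$, which leads to $\beta>\frac52$.

We follow instead the strategy of Breit and Schwarzacher \cite[Lemmas 6.4 and 7.4]{BS}, which builds on work of Kuku\v cka \cite{Ku}. In their problem the fluid is bounded by a moving shell, and the shell is too rough for higher integrability up to the boundary. They therefore aim at equiintegrability only. They handle the region away from the shell separately, and they use a test-function whose divergence is large in a thin layer along the shell. Its time derivative can be estimated because the motion of the layer is expressed by the fluid velocity. A local identity for the effective viscous flux and the continuity equation, extended by zero, then give compactness of the density.

In our setting the jammed set $\{\varrho=1\}$ takes the place of the shell. Away from it the pressure is bounded. The layer is described by a bounded function $b(\varrho)$, which rises from $0$ to $1$ just below the maximal density. This layer moves relative to the fluid at the rate $\varrho\,b'(\varrho)\Div\bu$. Condition \eqref{P2} allows us to choose $b'\leq\varepsilon\sqrt{p+a}$, and then this rate is of order $\varepsilon$ in $L^1(Q)$.

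An $L^1$ bound does not control \eqref{eq:bad}, since $\Phi$ is unbounded. The new step is to cut off in $\Phi$ as well. After adding a function of time to $\Phi$, the momentum equation gives
\begin{equation}\label{eq:intro}
\partial_t\Phi+\bu\cdot\nabla\Phi=p(\varrho)+E,\qquad E\text{ bounded in }L^{4/3}(Q).
\end{equation}
So $\Phi$ records the pressure impulse which a particle has received. The pressure is bounded from below, and hence \eqref{eq:intro} can be renormalized. This shows that $\{|\Phi|>M\}$ carries an amount $O(1/M)$ of pressure. On the complement, \eqref{eq:bad} is of order $M\varepsilon$.

Several other ingredients are borrowed.
\begin{itemize}
\item The potential part of the momentum was followed along trajectories in \cite{VK,De,Li}, in order to bound the density.
\item The measure $\Pi$ and the constraint $(1-\varrho)\Pi=0$ go back to \cite{LM}. For the definition of the product by mollification compare \cite{Be}.
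\item We treat the non-monotone part of $p$ as in \cite{Fe1}. Comparing the density with its mollification in the flux identity is in the spirit of \cite{BJ}.
\item Part (c) uses the relative energy of \cite{FJN}, which was first combined with a pressure estimate in \cite{FLN}. We use the bounded layer function from part (a) in that estimate, and so need no condition beyond \eqref{P1} on the singularity.
\end{itemize}

\subsection{Outline of the paper}
Section \ref{sec:2} contains the definition of solutions and the equation for the pressure impulse. Section \ref{sec:3} collects what we need about the continuity equation. In Section \ref{sec:4} we regularize the pressure law and derive uniform bounds. Section \ref{sec:5} removes the regularization and proves parts (a) and (b). Part (c) is shown in Section \ref{sec:6}.

\begin{remark}
For $1\leq\beta<2$ we do not prove that $\Pi=0$. Whether the van der Waals gas always has a global solution with an integrable pressure remains open.
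\end{remark}

\begin{remark}
Our choice of the layer cannot work for $\beta<2$. Take $\frac12<\vartheta<\frac1\beta$. Near the plane $x_1=t$ set
\[
\varrho=1-|x_1-t|^\vartheta,\qquad\bu=\Big(1-\frac1{2\varrho}\Big)\mathbf e_1 .
\]
This pair solves \eqref{eq:1}, and $\nabla\bu\in L^2$ and $p(\varrho)\in L^1$ locally. Yet all nearby particles cross the jammed set, so the material derivative of $b(\varrho)$ cannot be made small in $L^1$. The example does not solve \eqref{eq:2}. It shows only that the argument has reached its limit.
\end{remark}

\section{Preliminaries}\label{sec:2}

Densities and velocities are extended by zero outside $\Omega$. We write $\langle g\rangle$ for the mean value of $g$ over $\Omega$, and $\|\cdot\|_r$ for the norm in $L^r(\Omega)$. We fix a radial function $\omega\in C_c^\infty(B_1)$ with $\omega\geq0$ and $\int\omega=1$. For $\sigma>0$ we set $\omega_\sigma=\sigma^{-d}\omega(\cdot/\sigma)$ and $g_\sigma=\omega_\sigma*g$, where the convolution acts in space only.

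\subsection{Formal a priori estimates \& weak solutions}
Multiply \eqref{eq:2} by $\bu$ and use \eqref{eq:1} together with $zH'-H=p$. This gives the balance of the energy $\int_\Omega(\frac12\varrho|\bu|^2+H(\varrho))\dx$. The dissipation is coercive, since for $\bu,\bphi\in W^{1,2}_0(\Omega)$
\begin{align}
\int_\Omega\bS(\nabla\bu):\nabla\bu\dx&\geq\mu\|\nabla\bu\|_2^2,\label{eq:coer}\\
\int_\Omega\bS(\nabla\bu):\nabla\bphi\dx&=\int_\Omega\big((\lambda+2\mu)\Div\bu\Div\bphi+\mu\nabla\bu:(\nabla\bphi-\nabla\bphi^T)\big)\dx.\label{eq:visc}
\end{align}
Both follow from $\int_\Omega\nabla\bu:\nabla\bphi^T\dx=\int_\Omega\Div\bu\Div\bphi\dx$.

\begin{definition}\label{def:sol}
Let $\varrho\in C(\overline I;L^1(\Omega))$ satisfy $0\leq\varrho<1$ a.e. and $p(\varrho)\in L^1(Q)$. Let $\bu\in L^2(I;W^{1,2}_0(\Omega))$, and let $\Pi$ be a finite non-negative Borel measure on $[0,T)\times\Omega$. We call $(\varrho,\bu,\Pi)$ a \emph{generalized solution} to \eqref{eq:1}--\eqref{eq:4} if the following holds.
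\begin{enumerate}[label={\rm(O\arabic*)}]
\item\label{O1} For all $\bphi\in C_c^\infty([0,T)\times\Omega)$,
\begin{multline*}
\int_Q\Big(\varrho\bu\cdot\partial_t\bphi+\big(\varrho\bu\otimes\bu-\bS(\nabla\bu)\big):\nabla\bphi+p(\varrho)\Div\bphi+\varrho\bff\cdot\bphi\Big)\dxt\\
+\int\Div\bphi\dd\Pi=-\int_\Omega\varrho_0\bu_0\cdot\bphi(0)\dx .
\end{multline*}
\item\label{O2} For all $\psi\in C_c^\infty([0,T)\times\R^d)$,
\[
\int_Q\varrho\,(\partial_t\psi+\bu\cdot\nabla\psi)\dxt=-\int_\Omega\varrho_0\psi(0)\dx .
\]
\item\label{O3} For a.e. $\tau\in I$,
\begin{multline*}
\int_\Omega\Big(\tfrac12\varrho|\bu|^2+H(\varrho)\Big)(\tau)\dx+\int_0^\tau\!\!\int_\Omega\bS(\nabla\bu):\nabla\bu\dxt\\
\leq\int_\Omega\Big(\tfrac12\varrho_0|\bu_0|^2+H(\varrho_0)\Big)\dx+\int_0^\tau\!\!\int_\Omega\varrho\bff\cdot\bu\dxt .
\end{multline*}
\item\label{O4} We have $(1-\varrho)\Pi=0$ in the sense that $\lim_{\sigma\to0}\int(1-\varrho_\sigma)\dd\Pi=0$.
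\end{enumerate}
If $\Pi=0$, we call $(\varrho,\bu)$ a \emph{weak solution}.
\end{definition}

The function $\varrho_\sigma$ is continuous, so \ref{O4} makes sense. Since $\varrho<1$ a.e., \ref{O4} and Fatou's lemma show that $\Pi$ is singular with respect to Lebesgue measure.

\subsection{The pressure impulse}
We use Bogovski\u\i's operator in the form given in \cite[Theorem 2.5]{GHH}. There is a linear operator $\cB$, acting on $g-\langle g\rangle$, with $\Div\cB g=g-\langle g\rangle$. It maps functions in $C_c^\infty(\Omega)$ of mean zero into $C_c^\infty(\Omega)$. For all $1<r<\infty$, $g\in L^r(\Omega)$ and $\mathbf h\in C_c^\infty(\Omega)$ it satisfies
\[
\|\cB g\|_{W^{1,r}_0(\Omega)}\leq C\|g\|_r,\qquad\|\cB\Div\mathbf h\|_r\leq C\|\mathbf h\|_r .
\]
For a vector field $\bm$ and a matrix field $\mathbf G$ we define the scalar functions $\cB^*\bm$ and $\cA\mathbf G$ by
\[
\int_\Omega g\,\cB^*\bm\dx=\int_\Omega\bm\cdot\cB g\dx,\qquad\int_\Omega g\,\cA\mathbf G\dx=\int_\Omega\mathbf G:\nabla\cB g\dx .
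\]
Both have mean zero. By duality,
\begin{equation}\label{eq:dual}
\|\cB^*\bm\|_{W^{1,r}(\Omega)}\leq C\|\bm\|_r,\qquad\|\cA\mathbf G\|_r\leq C\|\mathbf G\|_r\qquad(1<r<\infty).
\end{equation}

\begin{lemma}\label{lem:imp}
Let $r>1$, $\bm,\mathbf F,\mathbf G\in L^r(Q)$ and $\bm_0\in L^r(\Omega)$. Let $\mathfrak P$ be a finite signed measure on $[0,T)\times\Omega$. Assume that
\[
\int_Q(\bm\cdot\partial_t\bphi+\mathbf G:\nabla\bphi+\mathbf F\cdot\bphi)\dxt+\int\Div\bphi\dd\mathfrak P=-\int_\Omega\bm_0\cdot\bphi(0)\dx
\]
for all $\bphi\in C_c^\infty([0,T)\times\Omega)$. Set $\Phi=\cB^*\bm$ and $R=\cA\mathbf G+\cB^*\mathbf F$. Then
\begin{equation}\label{eq:imp}
\int_Q(\Phi\,\partial_t\phi+R\phi)\dxt+\int(\phi-\langle\phi\rangle)\dd\mathfrak P=-\int_\Omega\phi(0)\,\cB^*\bm_0\dx
\end{equation}
for all $\phi\in C_c^\infty([0,T)\times\Omega)$.
\end{lemma}

\begin{proof}
By density it suffices to consider $\phi=\eta(t)g(x)$. For fixed $\eta$, the difference of the two sides of \eqref{eq:imp} is the integral of $g$ against a finite measure on $\Omega$. The choice $\bphi=\eta\,\cB g$ shows that this measure annihilates all $g\in C_c^\infty(\Omega)$ of mean zero. Hence it is a multiple of Lebesgue measure. Its total mass is zero, because every term in \eqref{eq:imp} vanishes for $g\equiv1$.
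\end{proof}

\section{The continuity equation}\label{sec:3}

In this section $\varrho\in L^\infty(I;L^6(\Omega))$ is non-negative, $\bu\in L^2(I;W_0^{1,2}(\Omega))$, and \ref{O2} holds. We do not assume $\varrho\leq1$.

\subsection{Renormalized solutions}
The following facts belong to the DiPerna--Lions theory; see \cite{DL} and \cite[Chapter 6]{NS}.

\begin{lemma}\label{lem:ren}
We have $\varrho\in C(\overline I;L^r(\Omega))$ for all $r<6$, and $\varrho(0)=\varrho_0$. The mass $\int_\Omega\varrho\dx$ is constant. For all $\tau\in I$,
\begin{equation}\label{eq:log}
\int_\Omega\varrho\ln\varrho(\tau)\dx=\int_\Omega\varrho_0\ln\varrho_0\dx-\int_0^\tau\!\!\int_\Omega\varrho\Div\bu\dxt .
\end{equation}
Let $b\in C^1([0,\infty))$ be constant for large arguments, and set
\begin{equation}\label{eq:gh}
g=b(\varrho),\qquad h=\big(b(\varrho)-\varrho\,b'(\varrho)\big)\Div\bu .
\end{equation}
Then $\partial_tg+\Div(g\bu)=h$ in the sense of distributions on $I\times\R^d$.
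\end{lemma}

\subsection{Test-functions built from the density}
In the next two lemmas $g$ and $h$ are given by \eqref{eq:gh}. Thus $g$ is bounded and $h\in L^2(Q)$.

\begin{lemma}\label{lem:pair}
Let $\Psi\in L^2(I;W^{1,2}(\Omega))$ with $\partial_t\Psi\in L^1(Q)$. Then
\[
\Big|\int_Q\Big(g\,(\partial_t\Psi+\bu\cdot\nabla\Psi)+h\Psi\Big)\dxt\Big|\leq2\esssup_I\int_\Omega|g\Psi|\dx .
\]
\end{lemma}

\begin{proof}
Outside $\Omega$ the function $g$ is constant, while $\bu$ and $h$ vanish. So Lemma \ref{lem:ren} gives
\[
\int_Q\big(g\,(\partial_t\phi+\bu\cdot\nabla\phi)+h\phi\big)\dxt=0\qquad\text{for all }\phi\in C_c^\infty(I\times\R^d).
\]
We have $g\in L^\infty(Q)$ and $g\bu,h\in L^2(Q)$. By extension and mollification we may therefore take $\phi=\eta\Psi$ with $\eta\in C_c^\infty(I;[0,1])$. Now let $\eta$ increase to $1$ with $\int_I|\eta'|\dd t\leq2$.
\end{proof}

Let $N$ be the fundamental solution of $\Delta$ on $\R^d$, and set $\bk_\sigma=\nabla N-\omega_\sigma*\nabla N$. By the mean value property, $\bk_\sigma$ vanishes outside $B_\sigma$. By scaling,
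\begin{equation}\label{eq:k}
|\bk_\sigma(y)|\leq C|y|^{1-d},\qquad|\nabla\bk_\sigma(y)|\leq C|y|^{-d}\qquad(y\neq0).
\end{equation}

\begin{lemma}\label{lem:v}
Let $b(0)=0$ and $\bv=\bk_\sigma*g$. Then $\partial_t\bv\in L^2(I\times\R^d)$, and $\nabla\bv\in L^\infty(I;L^r(\R^d))$ for all $1<r<\infty$. The matrix $\nabla\bv$ is symmetric, and $\Div\bv=g-g_\sigma$. Moreover, $|\bv|\leq C\sigma\sup|b|$ and
\[
\|\partial_t\bv+(\bu\cdot\nabla)\bv\|_{L^2(Q)}\leq C\sigma\big(\|h\|_{L^2(Q)}+\sup|b|\,\|\nabla\bu\|_{L^2(Q)}\big).
\]
\end{lemma}

\begin{proof}
The kernel $\bk_\sigma$ is a gradient, $\Div\bk_\sigma=\delta_0-\omega_\sigma$, and $\|\bk_\sigma\|_{L^1}\leq C\sigma$. Lemma \ref{lem:ren} yields
\[
\partial_t\bv=\bk_\sigma*h-\sum_j\partial_j\bk_\sigma*(gu_j).
\]
Together with the Calder\'on--Zygmund inequality this gives all assertions except the last one.

The distribution $\partial_j\bk_\sigma$ is a principal value plus a multiple of $\delta_0$. The latter cancels when we add $(\bu\cdot\nabla)\bv$, so
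\[
\partial_t\bv+(\bu\cdot\nabla)\bv=\bk_\sigma*h+\sum_j\int_{B_\sigma}\partial_j\bk_\sigma(y)\big(u_j(x)-u_j(x-y)\big)g(x-y)\dd y .
\]
We conclude by \eqref{eq:k}, Minkowski's inequality and the bound $\|\bu-\bu(\cdot-y)\|_{L^2(\R^d)}\leq|y|\,\|\nabla\bu\|_2$.
\end{proof}

\section{The regularized system}\label{sec:4}

In this section we replace $p$ by laws of polynomial growth and derive bounds which do not depend on the regularization. Only \eqref{P1} is assumed.

\subsection{Definition of the regularized system}
Fix $z_0\in(\frac12,1)$ with $z_0>\frac12(1+\langle\varrho_0\rangle)$ such that $p$ and $H$ are positive on $[z_0,1)$. Since $p(z)\to\infty$, there is a sequence $\zeta_n\in(z_0,1)$ with $\zeta_n\to1$ and $p'(\zeta_n)\geq0$. We set
\[
p_n(z)=\begin{cases}p(z),&z\leq\zeta_n,\\ p(\zeta_n)+p'(\zeta_n)(z-\zeta_n)+(z-\zeta_n)^6,&z>\zeta_n,\end{cases}
\]
and
\[
H_n(z)=z\int_{1/2}^z\frac{p_n(y)}{y^2}\dd y,\qquad\varrho_{0,n}=\min\{\varrho_0,\zeta_n\}.
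\]
The following existence result is due to Feireisl; see \cite{Fe1} and \cite[Chapter 7]{Fe2}. We state it for the adiabatic exponent $6$.

\begin{theorem}\label{thm:fei}
Let $\tilde p\in C^1([0,\infty))$ satisfy $\tilde p(0)=0$ and $c^{-1}z^5-c\leq\tilde p'(z)\leq cz^5+c$ for some $c>0$. Let $0\leq\tilde\varrho_0\in L^6(\Omega)$, $\tilde\varrho_0|\bu_0|^2\in L^1(\Omega)$ and $\bff\in L^\infty(Q)$. Then there are $0\leq\varrho\in L^\infty(I;L^6(\Omega))$ and $\bu\in L^2(I;W^{1,2}_0(\Omega))$ which satisfy \ref{O1}--\ref{O3} with $\Pi=0$, with the pressure $\tilde p$ and its potential, and with the initial density $\tilde\varrho_0$.
\end{theorem}

Let $(\varrho_n,\bu_n)$ be such a solution for $p_n$ and $\varrho_{0,n}$. We abbreviate
\[
\bm_n=\varrho_n\bu_n,\qquad P_n=p_n(\varrho_n)+a\geq0 .
\]
For each $n$ we have $P_n\in L^1(Q)$. In \ref{O1} we may replace $p_n(\varrho_n)$ by $P_n$.

\subsection{A priori estimates for the regularized system}
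From now on $C$ does not depend on $n$. The definition of $p_n$ gives $H_n(z)\geq C^{-1}z^6-C$. Also $H_n$ is increasing on $[z_0,\infty)$ and equals $H$ on $[0,\zeta_n]$. By dominated convergence, $H_n(\varrho_{0,n})\to H(\varrho_0)$ in $L^1(\Omega)$. Thus \ref{O3}, \eqref{eq:coer}, conservation of mass and Gronwall's lemma yield
\begin{equation}\label{eq:en}
\esssup_I\int_\Omega\big(\varrho_n|\bu_n|^2+\varrho_n^6+|H_n(\varrho_n)|\big)\dx+\int_Q|\nabla\bu_n|^2\dxt\leq C .
\end{equation}
By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\esssup_{t\in I}\big|\{x:\varrho_n(t,x)>z\}\big|\leq\frac C{H(z)}\qquad\text{for }z_0\leq z\leq\zeta_n .
\end{equation}
The sequence $\bu_n$ is bounded in $L^2(I;L^6(\Omega))$. H\"older's inequality therefore gives
\begin{equation}\label{eq:m}
\|\bm_n\|_{L^\infty(I;L^{12/7}(\Omega))}+\|\bm_n\|_{L^2(I;L^3(\Omega))}+\|\bm_n\otimes\bu_n\|_{L^{4/3}(Q)}\leq C .
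\end{equation}

We fix a concave, non-decreasing function $\mathcal T\in C^1([0,\infty))$ with $\mathcal T(z)=z$ on $[0,1]$, which is constant on $[2,\infty)$.

\begin{lemma}\label{lem:Phi}
We have $\|P_n\|_{L^1(Q)}\leq C$. Moreover, there are functions $\Phi_n\in L^2(I;W^{1,2}(\Omega))$ with $\partial_t\Phi_n\in L^1(Q)$ and functions $E_n$ such that
\begin{gather}
\partial_t\Phi_n+\bu_n\cdot\nabla\Phi_n=P_n+E_n\quad\text{a.e. in }Q,\label{eq:Phi}\\
\|\Phi_n\|_{L^\infty(I;L^4(\Omega))}+\|E_n\|_{L^{4/3}(Q)}\leq C .\label{eq:Phib}
\end{gather}
\end{lemma}

\begin{proof}
Set
\[
\Phi_n^0=\cB^*\bm_n,\qquad R_n=\cA\big(\bm_n\otimes\bu_n-\bS(\nabla\bu_n)\big)+\cB^*(\varrho_n\bff).
\]
By \eqref{eq:dual} and \eqref{eq:m}, $\Phi_n^0$ is bounded in $L^\infty(I;W^{1,12/7}(\Omega))\cap L^2(I;W^{1,3}(\Omega))$. Hence it is bounded in $L^\infty(I;L^4(\Omega))$. Since $\frac16+\frac7{12}=\frac34$, the function $E_n=R_n+\bu_n\cdot\nabla\Phi_n^0$ is bounded in $L^{4/3}(Q)$.

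Lemma \ref{lem:imp} gives $\partial_t\Phi_n^0=P_n-\langle P_n\rangle+R_n\in L^1(Q)$, that is,
\[
\partial_t\Phi_n^0+\bu_n\cdot\nabla\Phi_n^0=P_n-\langle P_n\rangle+E_n .
\]
We apply Lemma \ref{lem:pair} with $g=\mathcal T(\varrho_n)$ and $\Psi=\Phi_n^0$. Here $|h|\leq C|\Div\bu_n|$, and we obtain
\[
\int_Q(g-\langle g\rangle)P_n\dxt=\int_Qg\,(P_n-\langle P_n\rangle)\dxt\leq C .
\]
Now $\langle g\rangle\leq\langle\varrho_n\rangle\leq\langle\varrho_0\rangle<1$. On $\{\varrho_n\geq z_0\}$ we therefore have $g-\langle g\rangle\geq\frac12(1-\langle\varrho_0\rangle)$. On the complement $P_n\leq C$. This proves the bound for $P_n$.

Finally, $\Phi_n=\Phi_n^0+\int_0^t\langle P_n\rangle\dd s$ has the stated properties.
\end{proof}

\section{The singular pressure limit}\label{sec:5}

We now let $n\to\infty$ and prove parts (a) and (b) of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:ex}
Assume \eqref{P1} and \eqref{eq:data}. There is a generalized solution $(\varrho,\bu,\Pi)$ to \eqref{eq:1}--\eqref{eq:4} such that, along a subsequence, $\varrho_n\to\varrho$ a.e. in $Q$ and $\bu_n\rightharpoonup\bu$ in $L^2(I;W_0^{1,2}(\Omega))$. If \eqref{P2} holds, then $\Pi=0$ and $p_n(\varrho_n)\to p(\varrho)$ in $L^1(Q)$.
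\end{theorem}

The proof occupies the rest of this section. We pass to subsequences without relabelling them.

By \eqref{eq:en}, \eqref{eq:m} and the continuity equation,
\[
\bu_n\rightharpoonup\bu\ \text{ in }L^2(I;W_0^{1,2}(\Omega)),\qquad\varrho_n\to\varrho\ \text{ in }C_w(\overline I;L^6(\Omega)).
\]
In particular $\varrho_n\to\varrho$ in $C(\overline I;W^{-1,2}(\Omega))$. Hence $\bm_n\rightharpoonup\varrho\bu$, and \ref{O2} holds for $(\varrho,\bu)$.

By \ref{O1} and Lemma \ref{lem:Phi}, $\partial_t\bm_n$ is bounded in $L^1(I;W^{-3,2}(\Omega))$. The space $L^{12/7}(\Omega)$ embeds compactly into $W^{-1,2}(\Omega)$. So \cite[Corollary 4]{Si} gives $\bm_n\to\varrho\bu$ in $L^2(I;W^{-1,2}(\Omega))$, and therefore
\begin{equation}\label{eq:conv}
\bm_n\otimes\bu_n\rightharpoonup\varrho\bu\otimes\bu\quad\text{in }L^{4/3}(Q).
\end{equation}

We may assume that $\varrho_n$ generates a Young measure $\nu_{t,x}$, and we write $\overline{F(z)}=\int F(z)\dd\nu_{t,x}(z)$. Then $\overline z=\varrho$. By \eqref{eq:cheb}, $\nu_{t,x}$ is concentrated on $[0,1)$ for a.e. $(t,x)$. Hence $0\leq\varrho<1$ a.e.

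Set $P(z)=p(z)+a$. The measures $P_n\dxt$ converge weakly$^*$ on $[0,T)\times\Omega$ to a finite measure. For $\chi\in C_c([0,1);[0,1])$ we have $P_n\geq\chi(\varrho_n)P_n\rightharpoonup\overline{\chi P}$. Letting $\chi$ increase to $1$, we see that $\overline P\in L^1(Q)$ and
\begin{equation}\label{eq:Pi}
P_n\dxt\rightharpoonup^*\overline P\dxt+\Pi
\end{equation}
with a finite measure $\Pi\geq0$. Thus \ref{O1} holds with $\overline{p(z)}$ in place of $p(\varrho)$.

\subsection{Equiintegrability of the pressure}
The next lemma is the central estimate of the paper, and the only place where \eqref{P2} is used.

\begin{lemma}\label{lem:equi}
Assume \eqref{P2}. For every $\kappa>0$ there are $z_2<1$ and $n_0$ such that
\[
\int_{\{\varrho_n\geq z_2\}}P_n\dxt\leq\kappa\qquad\text{for all }n\geq n_0 .
\]
\end{lemma}

\begin{proof}
Let $M\geq1$. Choose $\chi_M\in C_c((-2M,2M);[0,1])$ with $\chi_M=1$ on $[-M,M]$, and set
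\[
\theta_1(y)=\int_0^y\chi_M(s)\dd s,\qquad\theta_2(y)=y-\theta_1(y).
\]
Then $\theta_1',\theta_2'\geq0$ and $\theta_1'+\theta_2'=1$. Also $|\theta_1|\leq2M$, $|\theta_2(y)|\leq|y|$, and $\theta_2$ vanishes on $[-M,M]$.

Let $\theta\in\{\theta_1,\theta_2\}$, and let $g,h$ be given by \eqref{eq:gh} for $(\varrho_n,\bu_n)$. We apply Lemma \ref{lem:pair} to $\Psi=\theta(\Phi_n)$. By the chain rule and \eqref{eq:Phi},
\begin{equation}\label{eq:master}
\int_Qg\,\theta'(\Phi_n)P_n\dxt\leq2\esssup_I\int_\Omega|g\,\theta(\Phi_n)|\dx+\int_Q\big(|g\,\theta'(\Phi_n)E_n|+|h\,\theta(\Phi_n)|\big)\dxt .
\end{equation}

\emph{Step 1: Large impulse.} We take $\theta=\theta_2$ and $b\equiv1$, so that $g=1$ and $h=\Div\bu_n$. By \eqref{eq:Phib} we have, for a.e. $t$,
\[
\|\theta_2(\Phi_n)\|_1\leq CM^{-3},\qquad\|\theta_2(\Phi_n)\|_2\leq CM^{-1},\qquad\|\theta_2'(\Phi_n)\|_4\leq CM^{-1}.
\]
Hence \eqref{eq:master}, \eqref{eq:en} and \eqref{eq:Phib} give
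\begin{equation}\label{eq:step1}
\int_Q\theta_2'(\Phi_n)P_n\dxt\leq\frac CM .
\end{equation}

\emph{Step 2: The layer at the jammed set.} Let $\varepsilon\in(0,1)$. Choose $z_1\in(z_0,1)$ with $H(z_1)\geq\varepsilon^{-4}$. By \eqref{P2} we have $\int_{z_1}^1\sqrt P\dd z=\infty$. So there are $z_2\in(z_1,1)$ and $b\in C^1([0,\infty))$ with
\[
b=0\ \text{ on }[0,z_1],\qquad b=1\ \text{ on }[z_2,\infty),\qquad0\leq b'\leq\varepsilon\sqrt P\ \text{ on }[z_1,z_2].
\]
Let $n$ be so large that $\zeta_n\geq z_2$, and take $g=b(\varrho_n)$. By \eqref{eq:cheb}, $\|g(t)\|_4\leq C\varepsilon$ for a.e. $t$. Since $p_n=p$ on the support of $b'$, we also have $\varrho_nb'(\varrho_n)\leq\varepsilon\sqrt{P_n}$. With Lemma \ref{lem:Phi} this gives
\[
\|h\|_{L^1(Q)}\leq\big(\|g\|_{L^2(Q)}+\varepsilon\|P_n\|_{L^1(Q)}^{1/2}\big)\|\Div\bu_n\|_{L^2(Q)}\leq C\varepsilon .
\]
Now \eqref{eq:master} with $\theta=\theta_1$ yields
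\begin{equation}\label{eq:step2}
\int_Qb(\varrho_n)\,\theta_1'(\Phi_n)P_n\dxt\leq CM\varepsilon .
\end{equation}

On $\{\varrho_n\geq z_2\}$ we have $b(\varrho_n)\theta_1'(\Phi_n)+\theta_2'(\Phi_n)=1$. Adding \eqref{eq:step1} and \eqref{eq:step2}, and using $P_n\geq0$, we find
\[
\int_{\{\varrho_n\geq z_2\}}P_n\dxt\leq C\Big(\frac1M+M\varepsilon\Big).
\]
The constant does not depend on $M$, $\varepsilon$ or $n$. It remains to take $M=\varepsilon^{-1/2}$ and $\varepsilon$ small.
\end{proof}

For large $n$, $P_n$ is uniformly bounded on $\{\varrho_n<z_2\}$. Thus the sequence $P_n$ is equiintegrable on $Q$ under \eqref{P2}.

\subsection{The effective viscous flux}
We return to the general case \eqref{P1}. Let $\overline{\varrho\Div\bu}$ denote the weak limit of $\varrho_n\Div\bu_n$ in $L^{3/2}(Q)$.

\begin{lemma}\label{lem:flux}
For all non-negative $\psi\in C_c^\infty([0,T)\times\Omega)$,
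\begin{multline}\label{eq:flux}
\int_Q\psi\,\overline{P(z)(z-\varrho)}\dxt+\limsup_{\sigma\to0}\int\psi\,(1-\varrho_\sigma)\dd\Pi\\
\leq(\lambda+2\mu)\int_Q\psi\,\big(\overline{\varrho\Div\bu}-\varrho\Div\bu\big)\dxt .
\end{multline}
\end{lemma}

\begin{proof}
Let $g_n=\mathcal T(\varrho_n)$ and $\bv_n=\bk_\sigma*g_n$. We test the momentum equation for $(\varrho_n,\bu_n)$ with $\psi\bv_n$. This is admissible by Lemma \ref{lem:v}: under mollification the time derivative converges in $L^2$, the gradient converges in $L^4$, and the divergence converges boundedly a.e.

We have $|\bv_n|\leq C\sigma$. So the force, the initial term and all terms containing a derivative of $\psi$ are bounded by $C_\psi\sigma$. Here we use \eqref{eq:en}, \eqref{eq:m} and $\|P_n\|_{L^1(Q)}\leq C$. The remaining inertial term is
\[
\int_Q\psi\,\bm_n\cdot\big(\partial_t\bv_n+(\bu_n\cdot\nabla)\bv_n\big)\dxt .
\]
It is bounded by $C_\psi\sigma$ as well, by Lemma \ref{lem:v} and \eqref{eq:m}. For the viscous term we use \eqref{eq:visc} and the symmetry of $\nabla\bv_n$. Altogether,
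\begin{equation}\label{eq:flux1}
\Big|\int_Q\psi\,\big(P_n-(\lambda+2\mu)\Div\bu_n\big)\big(g_n-(g_n)_\sigma\big)\dxt\Big|\leq C_\psi\sigma
\end{equation}
uniformly in $n$ and $\sigma\in(0,1)$.

We now let $n\to\infty$. Since $0\leq\varrho_n-g_n\leq\varrho_n\mathbf 1_{\{\varrho_n>1\}}$, \eqref{eq:en} and \eqref{eq:cheb} give $\varrho_n-g_n\to0$ in $L^\infty(I;L^2(\Omega))$. Hence $(g_n)_\sigma\to\varrho_\sigma$ uniformly, and $g_n\Div\bu_n\rightharpoonup\overline{\varrho\Div\bu}$.

It remains to treat $P_ng_n$. Let $z_1<1$, and let $\chi\in C_c([0,1);[0,1])$ equal $1$ on $[0,z_1]$. Then
\[
P_ng_n\geq\chi(\varrho_n)P_n\varrho_n+z_1\big(1-\chi(\varrho_n)\big)P_n .
\]
We use \eqref{eq:Pi} and then let $z_1\to1$. This gives
\[
\liminf_{n\to\infty}\int_Q\psi P_ng_n\dxt\geq\int_Q\psi\,\overline{P(z)z}\dxt+\int\psi\dd\Pi .
\]
Therefore \eqref{eq:flux1} implies
\begin{multline*}
\int_Q\psi\,\big(\overline{P(z)z}-\overline P\varrho_\sigma\big)\dxt+\int\psi\,(1-\varrho_\sigma)\dd\Pi\\
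\leq(\lambda+2\mu)\int_Q\psi\,\big(\overline{\varrho\Div\bu}-\varrho_\sigma\Div\bu\big)\dxt+C_\psi\sigma .
\end{multline*}
As $\sigma\to0$ we have $\varrho_\sigma\to\varrho$ boundedly a.e., and the claim follows.
\end{proof}

\subsection{Strong convergence of the density}
Set
\[
V=\overline{(z-\varrho)^2},\qquad D=\overline{z\ln z}-\varrho\ln\varrho .
\]
The second derivative of $z\ln z$ is at least $1$ on $(0,1]$, so $V\leq2D$. Since $P'\geq-a$,
\[
\overline{P(z)(z-\varrho)}=\overline{(P(z)-P(\varrho))(z-\varrho)}\geq-aV .
\]
The term with $\Pi$ in \eqref{eq:flux} is non-negative, and $\psi$ is arbitrary. Hence
\[
(\lambda+2\mu)\big(\overline{\varrho\Div\bu}-\varrho\Div\bu\big)\geq-2aD\quad\text{a.e. in }Q .
\]
We pass to the limit in \eqref{eq:log} for $\varrho_n$ and subtract \eqref{eq:log} for $\varrho$. For a.e. $\tau\in I$ this gives
\[
\int_\Omega D(\tau)\dx=-\int_0^\tau\!\!\int_\Omega\big(\overline{\varrho\Div\bu}-\varrho\Div\bu\big)\dxt\leq\frac{2a}{\lambda+2\mu}\int_0^\tau\!\!\int_\Omega D\dxt .
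\]
By Gronwall's lemma $D=0$. So $\nu_{t,x}$ is a Dirac mass, and a subsequence of $\varrho_n$ converges to $\varrho$ a.e. In particular $\overline{p(z)}=p(\varrho)$, which proves \ref{O1}.

We also obtain $\overline{\varrho\Div\bu}=\varrho\Div\bu$. Now \eqref{eq:flux} shows that $\int\psi\,(1-\varrho_\sigma)\dd\Pi\to0$ for every $\psi$. Since $\Pi$ is finite and $0\leq1-\varrho_\sigma\leq1$, this yields \ref{O4}.

To get \ref{O3}, multiply the energy inequality for $(\varrho_n,\bu_n)$ by a non-negative function in $C_c(I)$ and integrate. The kinetic energy converges by \eqref{eq:conv}, and the dissipation is weakly lower semicontinuous. Because $\varrho<1$ a.e., we have $H_n(\varrho_n)\to H(\varrho)$ a.e., and Fatou's lemma applies. The continuity of $\varrho$ in time follows from Lemma \ref{lem:ren}.

Finally, $P_n\to P(\varrho)$ a.e. Under \eqref{P2}, Lemma \ref{lem:equi} and Vitali's theorem give convergence in $L^1(Q)$. Then $\Pi=0$ by \eqref{eq:Pi}. This completes the proof of Theorem \ref{thm:ex}.\qed

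\section{Weak-strong uniqueness}\label{sec:6}

In this section we prove part (c) of Theorem \ref{thm:main}. Condition \eqref{P2} is not needed.

\begin{theorem}\label{thm:ws}
Assume \eqref{P1} and $p\in C^2((0,1))$. Let $(r,\bU)$ solve \eqref{eq:1}--\eqref{eq:4}, where $r,\bU\in C^1(\overline Q)$, $\nabla^2\bU\in C(\overline Q)$ and $0<r<1$ on $\overline Q$. Let $(\varrho,\bu,\Pi)$ be any generalized solution with the same data. Then $\varrho=r$, $\bu=\bU$ and $\Pi=0$.
\end{theorem}

\subsection{The relative energy}
Set $c=a+1$ and
\[
p_1(z)=p(z)+cz,\qquad H_1(z)=H(z)+cz\ln(2z).
\]
Then $H_1''=p_1'/z\geq1$ on $(0,1)$. For a function $F$ we write $F(\varrho|r)=F(\varrho)-F(r)-F'(r)(\varrho-r)$. With $\bw=\bu-\bU$ we define
\[
\cE(t)=\int_\Omega\Big(\tfrac12\varrho|\bw|^2+H_1(\varrho|r)\Big)\dx .
\]
By \ref{O3} and Gronwall's lemma, $\cE\in L^\infty(I)$. Moreover,
\begin{equation}\label{eq:Ecoer}
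\|\sqrt\varrho\,\bw\|_2^2+\|\varrho-r\|_2^2\leq2\cE .
\end{equation}

By \eqref{eq:log}, the inequality \ref{O3} remains true with $H_1$ in place of $H$ if we add $-c\int_0^\tau\!\int_\Omega\varrho\Div\bu\dxt$ on the right. As in \cite{FJN}, we combine it with \ref{O1} tested by $\bU$ and with \ref{O2} tested by $\frac12|\bU|^2-H_1'(r)$.

The field $\bU$ is admissible in \ref{O1}. Indeed, it vanishes on $\partial\Omega$, so it can be cut off near the boundary with uniformly bounded gradients. For a.e. $\tau$ we obtain
\begin{align*}
\cE(\tau)&+\int_0^\tau\!\!\int_\Omega\bS(\nabla\bu):\nabla\bw\dxt+\int_{[0,\tau]\times\Omega}\Div\bU\dd\Pi\\
&\leq\int_0^\tau\!\!\int_\Omega\Big(\varrho\big(\bff-\partial_t\bU-(\bu\cdot\nabla)\bU\big)\cdot\bw-c\varrho\Div\bw-\big(p_1(\varrho)-p_1(r)\big)\Div\bU\Big)\dxt\\
&\quad+\int_0^\tau\!\!\int_\Omega\Big((r-\varrho)\,\partial_tH_1'(r)+(r\bU-\varrho\bu)\cdot\nabla H_1'(r)\Big)\dxt .
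\end{align*}
With $\mathbf Z=r^{-1}(\Div\bS(\nabla\bU)+c\nabla r)$, the classical solution satisfies
\begin{align*}
\partial_t\bU+(\bU\cdot\nabla)\bU+\nabla H_1'(r)&=\bff+\mathbf Z,\\
(\partial_t+\bU\cdot\nabla)H_1'(r)&=-p_1'(r)\Div\bU .
\end{align*}
We insert these identities, integrate $r\mathbf Z\cdot\bw$ by parts and use $p_1(\varrho|r)=p(\varrho|r)$. The result is
\begin{multline}\label{eq:rel}
\cE(\tau)+\int_0^\tau\!\!\int_\Omega\bS(\nabla\bw):\nabla\bw\dxt\leq-\int_{[0,\tau]\times\Omega}\Div\bU\dd\Pi\\
-\int_0^\tau\!\!\int_\Omega\Big(\varrho\bw\otimes\bw:\nabla\bU+(\varrho-r)(\mathbf Z\cdot\bw+c\Div\bw)+p(\varrho|r)\Div\bU\Big)\dxt .
\end{multline}

Let $z_1\in(\max\{z_0,\max r\},1)$ be a number to be fixed later, and let $z_2=\frac12(1+z_1)$. Below, $C$ may depend on $z_1$, whereas $C_0$ does not. We set
\[
X(\tau)=\int_0^\tau\!\!\int_{\{\varrho\geq z_2\}}p(\varrho)\dxt+\Pi\big([0,\tau]\times\Omega\big),\qquad
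Y(\tau)=\int_0^\tau\cE^{1/2}\big(\cE^{1/2}+\|\nabla\bw\|_2\big)\dd t .
\]
Since $p\in C^2((0,1))$ and $r$ takes its values in a compact subset of $(0,z_1)$,
\[
|p(\varrho|r)|\leq C|\varrho-r|^2+p(\varrho)\mathbf 1_{\{\varrho\geq z_2\}} .
\]
So \eqref{eq:rel}, \eqref{eq:coer}, \eqref{eq:Ecoer} and Poincar\'e's inequality give
\begin{equation}\label{eq:rel2}
\cE(\tau)+\mu\int_0^\tau\|\nabla\bw\|_2^2\dd t\leq\|\Div\bU\|_{L^\infty(Q)}X(\tau)+CY(\tau).
\end{equation}

\subsection{The pressure near the jammed set}
Because $H_1(z)\to\infty$ as $z\to1$, the set $A(t)=\{\varrho(t)>z_1\}$ satisfies
\begin{equation}\label{eq:A}
|A(t)|\leq\delta\,\cE(t)\quad\text{for a.e. }t,\qquad\text{where }\delta=\delta(z_1)\to0\text{ as }z_1\to1 .
\end{equation}
We take $z_1$ so close to $1$ that $\delta\|\cE\|_{L^\infty(I)}\leq\frac12|\Omega|$.

\begin{lemma}\label{lem:X}
For a.e. $\tau\in I$ we have $X(\tau)\leq C_0\,\delta^{1/2}\cE(\tau)+CY(\tau)$.
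\end{lemma}

\begin{proof}
Choose $b\in C^1([0,\infty);[0,1])$ with $b=0$ on $[0,z_1]$ and $b=1$ on $[z_2,\infty)$. Let $g,h$ be given by \eqref{eq:gh}. Then $g\leq\mathbf 1_A$ and $|h|\leq C\mathbf 1_A|\Div\bu|$. By \eqref{eq:A} and continuity in time, $\langle g\rangle\leq\frac12$ for every $t$. Since $1-b(z)\leq(1-z)/(1-z_2)$ on $[0,1]$, \ref{O4} implies
\begin{equation}\label{eq:gPi}
\lim_{\sigma\to0}\int(1-g_\sigma)\dd\Pi=0 .
\end{equation}

We apply Lemma \ref{lem:imp} to the difference of the two momentum equations. Here $\bm_0=0$ and
\begin{align*}
\Phi&=\cB^*(\varrho\bu-r\bU),\qquad\mathfrak P=\big(p(\varrho)-p(r)\big)\dxt+\Pi,\\
R&=\cA\big(\varrho\bu\otimes\bu-r\bU\otimes\bU-\bS(\nabla\bw)\big)+\cB^*\big((\varrho-r)\bff\big).
\end{align*}
We split $R=R'+R''$ with $R'=\cA(\varrho\bw\otimes\bw)$. From \eqref{eq:dual}, \eqref{eq:Ecoer} and $\varrho\leq1$ we get
\begin{equation}\label{eq:est}
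\begin{gathered}
\|\Phi\|_{W^{1,2}(\Omega)}\leq C_0\,\cE^{1/2},\qquad\|R''\|_2\leq C\big(\cE^{1/2}+\|\nabla\bw\|_2\big),\\
\|R'\|_{3/2}\leq C\|\sqrt\varrho\,\bw\|_2\|\bw\|_6\leq C\cE^{1/2}\|\nabla\bw\|_2 .
\end{gathered}
\end{equation}

In \eqref{eq:imp} we take $\phi=\eta\xi g_\sigma$, where $\eta\in C_c^\infty([0,T))$ is non-negative and $\xi\in C_c^\infty(\Omega;[0,1])$. This function is continuous, and $\partial_tg_\sigma=h_\sigma-\Div(g\bu)_\sigma\in L^2$. So it is admissible after mollification in time, and
\[
\int\eta\,\big(\xi g_\sigma-\langle\xi g_\sigma\rangle\big)\dd\mathfrak P
=-\int_Q\Big(\eta'\xi g_\sigma\Phi+\eta\big(\xi h_\sigma\Phi+(g\bu)_\sigma\cdot\nabla(\xi\Phi)+\xi g_\sigma R\big)\Big)\dxt .
\]
We pass to three limits in turn.
\begin{itemize}
\item Let $\sigma\to0$. By \eqref{eq:gPi} and $\langle\xi g_\sigma\rangle\leq\frac12$, the lower limit of the contribution of $\Pi$ is at least $\int\eta\,(\xi-\frac12)\dd\Pi$.
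\item Let $\xi$ increase to $1$, with $\xi=1$ on growing compact sets and $|\nabla\xi|\leq C/\operatorname{dist}(\cdot,\partial\Omega)$. The term containing $\nabla\xi$ tends to zero, because $\bu/\operatorname{dist}(\cdot,\partial\Omega)\in L^2(Q)$ by Hardy's inequality.
\item Let $\eta$ approach $\mathbf 1_{[0,\tau]}$.
\end{itemize}
For a.e. $\tau$ this gives
\begin{multline}\label{eq:X1}
\tfrac12\Pi\big([0,\tau]\times\Omega\big)+\int_0^\tau\!\!\int_\Omega(g-\langle g\rangle)\big(p(\varrho)-p(r)\big)\dxt\\
\leq\int_\Omega(g\Phi)(\tau)\dx-\int_0^\tau\!\!\int_\Omega\big(h\Phi+g\bu\cdot\nabla\Phi+gR\big)\dxt .
\end{multline}

On $\{\varrho\geq z_2\}$ we have $g-\langle g\rangle\geq\frac12$ and $p(\varrho)\geq0$. On the complement $p(\varrho)$ is bounded, and $p(r)$ is bounded everywhere. Also $\|g-\langle g\rangle\|_1\leq2\delta\cE$. Hence the left-hand side of \eqref{eq:X1} is at least $\frac12X(\tau)-CY(\tau)$.

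For the right-hand side we write $\bu=\bU+\bw$ and use \eqref{eq:A}. This gives
\[
\|g\|_2\leq\delta^{1/2}\cE^{1/2},\qquad\|g\|_3\leq C,\qquad\|h\|_2+\|g\bu\|_2\leq C\big(\cE^{1/2}+\|\nabla\bw\|_2\big).
\]
By \eqref{eq:est} and H\"older's inequality, the first integral on the right of \eqref{eq:X1} is at most $C_0\delta^{1/2}\cE(\tau)$. The second one is bounded by $CY(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ws}]
Fix $z_1$ such that, in addition, $\|\Div\bU\|_{L^\infty(Q)}\,C_0\,\delta^{1/2}\leq\frac12$. We insert Lemma \ref{lem:X} into \eqref{eq:rel2} and apply Young's inequality to $Y$. For a.e. $\tau$ we obtain
\[
\cE(\tau)+\mu\int_0^\tau\|\nabla\bw\|_2^2\dd t\leq C\int_0^\tau\cE\dd t .
\]
By Gronwall's lemma $\cE=0$ and $\nabla\bw=0$. So $\varrho=r$ and $\bu=\bU$. Lemma \ref{lem:X} then gives $X=0$, and hence $\Pi=0$.
\end{proof}

\end{document}
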